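\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Om{\Omega}
\def\eps{\varepsilon}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Primitive groups and maps of kernel type $(p,q,1,\dots,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Whether primitive permutation groups synchronize the maps of kernel type $(p,q,1,\dots,1)$ was investigated by Ara\'ujo and Cameron and in several later papers. The answer was known when $q\leq 3$ and when $p$ is large compared to $q$. We show that it is affirmative for all $p$ and $q$: a primitive group synchronizes every singular map with at most two non-singleton kernel classes. The number two is best possible. We also show that if a primitive group $G$ of degree $n$ fails to synchronize a singular map $f$, then $f$ misses at least $\min(\sqrt n,n/r)^{1-o(1)}$ points, where $r$ is the minimum rank in $\langle G,f\rangle$. This is a partial result towards the conjecture that primitive groups synchronize all singular maps of rank greater than $n/2$, which remains open.
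\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Recall that a permutation group $G$ on a set $\Om$ of size $n$ \emph{synchronizes} a map $f:\Om\to\Om$ if the monoid $\langle G,f\rangle$ contains a constant map. This notion comes from the theory of finite automata, see Arnold--Steinberg~\cite{AS} and the surveys~\cite{ACS,Cam}. Rystsov~\cite{Rys} showed that a transitive group is primitive if and only if it synchronizes every map of rank $n-1$. At the other extreme, Neumann~\cite{Neu} showed that primitive groups synchronize all maps of rank $2$, but not all maps of rank $3$.

The maps of these two ranks have at most two kernel classes with more than one element. Such maps were studied by Ara\'ujo and Cameron~\cite{AC}. They proved that primitive groups synchronize the kernel types $(p,1,\dots,1)$ and $(2,2,1,\dots,1)$, and they started the analysis of the general type $(p,q,1,\dots,1)$. Spiga and Verret~\cite{SV} settled the case $q=2$ by studying vertices with almost equal neighbourhoods in vertex-primitive digraphs. Ara\'ujo, Bentz, Cameron, Royle, and Schaefer~\cite{ABCRS} treated $q=2$ and $q=3$, as well as the case where one class is sufficiently large compared to the others. To our knowledge, the general case has remained open.

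Separately, one can ask how large the rank of a non-synchronized singular map can be. It is shown in~\cite{ABCRS} that primitive groups synchronize the maps of ranks $n-3$ and $n-4$, and that groups of permutation rank $3$ synchronize all singular maps of rank at least $n-1-\sqrt{n-1}/12$. The same authors expect much more.

\begin{conjecture}[\cite{ABCRS}]\label{conj:half}
A primitive group of degree $n$ synchronizes every singular map of rank greater than $n/2$.
\end{conjecture}

In this paper, we solve the first problem completely (Theorem~\ref{thm:two}). Instead of analysing neighbourhoods in an invariant graph, we let $f$ act by left multiplication on the elements of minimum rank in $\langle G,f\rangle$. This action cannot be injective, and two elements with the same product disagree only at points missed by $f$. When $f$ has at most two non-singleton kernel classes, the set where they disagree is too rigid for $G$ to be primitive.

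We do not prove Conjecture~\ref{conj:half}. We do show that the number of points missed by $f$ is at least $n^{1/2-o(1)}$ whenever $\langle G,f\rangle$ has an element of rank at most $\sqrt n$ (Theorem~\ref{thm:def}), and that it is at least a power of $n$ for groups of any bounded permutation rank (Theorem~\ref{thm:diam}).

We state the results in Sections~\ref{sec:kernel} and~\ref{sec:deficiency}. Section~\ref{sec:lines} collects the background on elements of minimum rank. The proofs are given in Sections~\ref{sec:proof-two} and~\ref{sec:proof-def}.

\section{Maps with two non-singleton kernel classes}\label{sec:kernel}

Throughout, $\Om$ is a finite set of size $n$. Maps act on the right, so $xfg$ is obtained from $x$ by applying $f$ and then $g$. The \emph{rank} of $f$ is $|\Om f|$, and $f$ is \emph{singular} if its rank is less than $n$. A transitive group is \emph{primitive} if its only invariant equivalence relations are equality and the universal relation.

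\begin{definition}
The \emph{kernel classes} of $f$ are its non-empty fibres. The list of their sizes in decreasing order is the \emph{kernel type} of $f$.
\end{definition}

Here is our first main result.

\begin{theorem}\label{thm:two}
A primitive permutation group synchronizes every singular map with at most two non-singleton kernel classes. In particular, it synchronizes every map of kernel type $(p,q,1,\dots,1)$, for all $p,q\geq 2$.
\end{theorem}

Three classes are too many, as the following example of Neumann~\cite{Neu} shows.

\begin{example}\label{ex:grid}
Let $\Om=\Z_3\times\Z_3$, and let $G=S_3\wr S_2$ be the primitive group generated by the permutations of rows, the permutations of columns, and the transposition. The map
\[
f:(x,y)\mapsto (x+y,0)
\]
has kernel type $(3,3,3)$. Both $f$ and the elements of $G$ send every row and every column bijectively onto a row or a column. Thus $G$ does not synchronize $f$.
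\end{example}

\begin{remark}
Theorem~\ref{thm:two} includes the results quoted above on ranks $2$, $n-1$, and $n-2$, and on the types $(p,1,\dots,1)$, $(p,2,1,\dots,1)$, and $(p,3,1,\dots,1)$. Our proof uses none of them. By Rystsov's theorem, the conclusion of Theorem~\ref{thm:two} characterizes primitive groups among transitive groups.
\end{remark}

\section{Maps of small deficiency}\label{sec:deficiency}

The \emph{deficiency} of $f$ is the number $n-|\Om f|$ of points that it misses. Conjecture~\ref{conj:half} predicts that a singular map not synchronized by a primitive group has deficiency at least $n/2$. A primitive group is \emph{affine} if it has a non-trivial abelian normal subgroup. In that case $\Om$ can be identified with a vector space $\F_p^m$ so that $G$ is generated by the translations and an irreducible linear group.

\begin{theorem}\label{thm:def}
For each $0<\eps<1$ there exists $c_\eps>0$ with the following property. Let $G$ be a primitive group of degree $n$, and let $f$ be a singular map of deficiency $k$ that is not synchronized by $G$.
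\begin{enumerate}
\item[(i)] If $r$ is the minimum rank of an element of $\langle G,f\rangle$, then
\[
k\geq c_\eps\,\min\left(\sqrt n,\ n/r\right)^{1-\eps}.
\]
\item[(ii)] If $G$ is not affine and $f$ is an endomorphism of a $G$-invariant simple graph of valency $d\geq1$, then
\[
k\geq c_\eps\,(n/d)^{1-\eps}.
\]
\end{enumerate}
\end{theorem}

For instance, a singular endomorphism of a graph of valency $n^{o(1)}$ with a non-affine primitive automorphism group misses $n^{1-o(1)}$ vertices.

Our last result has explicit constants and does not involve $r$. An \emph{orbital graph} of $G$ is a graph on $\Om$ whose edge set is a single orbit of $G$ on $2$-subsets. If $G$ is primitive then every invariant graph with at least one edge is connected, because its components form an invariant partition.

\begin{theorem}\label{thm:diam}
Let $G$ be a primitive group of degree $n$ whose orbital graphs all have diameter at most $\delta$, where $\delta\geq2$ is an integer. Then $G$ synchronizes every singular map of deficiency at most $n^{1/\delta}/(4\delta)$.
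\end{theorem}

If a point stabilizer has $\ell\geq3$ orbits, one can take $\delta=\ell-1$, since the spheres around a point are unions of these orbits. For $\ell=3$ we get the bound $\sqrt n/8$. Thus Theorem~\ref{thm:diam} extends the permutation rank $3$ theorem of~\cite{ABCRS} to all permutation ranks.

\begin{remark}
Theorem~\ref{thm:def}(i) says nothing when $r$ is proportional to $n$. In particular, we do not know whether, for each fixed $k$, all primitive groups of large degree synchronize all maps of rank $n-k$. The theorem reduces this question to the case where $n/r$ is bounded in terms of $k$.
\end{remark}

\section{Background on elements of minimum rank}\label{sec:lines}

For the rest of the paper, $G$ is primitive and $f$ is a singular map that $G$ does not synchronize. We write $M=\langle G,f\rangle$ and let $r$ be the minimum rank of an element of $M$. Thus $2\leq r<n$.

\begin{definition}
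A \emph{colouring} is an element of $M$ of rank $r$. Its image is called a \emph{line}, and its kernel classes are called \emph{colour classes}.
\end{definition}

The next lemma is standard. Part (iii) is due to Neumann~\cite{Neu}, and it is the group case of Friedman's theorem~\cite{Fri} on the weights of maximal synchronizable sets.

\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}
\item[(i)] If $t$ is a colouring and $h\in M$, then $ht$ and $th$ are colourings, and $\Om ht=\Om t$. Hence $h$ maps lines to lines, and the preimage of a colour class under $h$ is a colour class.
\item[(ii)] A colouring $t$ maps every line bijectively onto $\Om t$.
\item[(iii)] Every colour class has $n/r$ elements, and every point lies on a line.
\end{enumerate}
\end{lemma}

\begin{proof}
The maps $ht$ and $th$ have rank at most $r$, hence exactly $r$. Since $\Om ht\subseteq \Om t$, these two sets are equal, and (i) follows. If $U=\Om t'$ is a line, then $Ut=\Om t't=\Om t$ by (i). As $|U|=|\Om t|=r$, we get (ii).

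Let $U$ be a line and $K$ a colour class. For each $g\in G$ the set $Ug$ is a line, so $|Ug\cap K|=1$ by (ii). By transitivity, the average of $|Ug\cap K|$ over $g\in G$ equals $|U||K|/n$. Therefore $|K|=n/r$. The lines $Ug$ cover $\Om$, again by transitivity.
\end{proof}

Primitivity enters the proof of Theorem~\ref{thm:two} only through the following lemma. The relation behind part (i) is the \emph{stability relation} of Culik, Karhum\"aki, and Kari~\cite{CKK}.

\begin{lemma}\label{lem:separate}
Let $x,y\in\Om$ be distinct.
\begin{enumerate}
\item[(i)] There is a colouring $t$ with $xt\neq yt$.
\item[(ii)] There is a line containing exactly one of $x$ and $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the equivalence relations ``$xt=yt$ for all colourings $t$'' and ``$x$ and $y$ lie on the same lines''. Both are $G$-invariant by Lemma~\ref{lem:basic}(i). The first is not universal because $r\geq2$. The second is not universal because a line is a non-empty proper subset of $\Om$. By primitivity, both relations are equality.
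\end{proof}

\section{Proof of Theorem~\ref{thm:two}}\label{sec:proof-two}

Let $H=\Om\setminus\Om f$ be the set of points missed by $f$, and let $Z$ be the set of points with at least two preimages under $f$. Thus $|Z|$ is the number of non-singleton kernel classes. We start with two properties of $H$ that hold for any value of $|Z|$.

\begin{proposition}\label{prop:few}
Every colouring takes at most $|Z|$ values on $H$.
\end{proposition}

\begin{proof}
Let $K$ be a colour class disjoint from $Z$. Each point of $K\setminus H$ has exactly one preimage, so $|Kf^{-1}|=|K\setminus H|$. On the other hand, $Kf^{-1}$ is a colour class, so $|Kf^{-1}|=n/r=|K|$ by Lemma~\ref{lem:basic}. It follows that $K$ is disjoint from $H$. In other words, every colour class that meets $H$ also meets $Z$, and so $Ht\subseteq Zt$ for each colouring $t$.
\end{proof}

\begin{proposition}\label{prop:closed}
There is a non-empty set $S\subseteq H$ such that no line meets $S$ in exactly one point.
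\end{proposition}

\begin{proof}
By Lemma~\ref{lem:basic}(i), the rule $t\mapsto ft$ maps the finite set of colourings to itself. Choose $u\neq v$ with $uf=vf$. Every colouring of the form $ft$ takes the same value at $u$ and $v$, while by Lemma~\ref{lem:separate}(i) some colouring does not. So the map $t\mapsto ft$ is not surjective, and therefore it is not injective.

Choose colourings $t\neq t'$ with $ft=ft'$, and put
\[
S=\{x\in\Om\mid xt\neq xt'\}.
\]
This set is non-empty. It is contained in $H$, because $t$ and $t'$ agree on $\Om f$. By Lemma~\ref{lem:basic}(i), we have
\[
\Om t=\Om ft=\Om ft'=\Om t'.
\]
By Lemma~\ref{lem:basic}(ii), the restrictions of $t$ and $t'$ to any line are bijections onto this common set. Two bijections between the same finite sets cannot differ at exactly one point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Suppose that $|Z|\leq2$, and let $S$ be given by Proposition~\ref{prop:closed}. Define a graph $X$ on $S$ by joining two distinct points whenever they lie on a common line. Every point of $S$ lies on a line, and this line contains a second point of $S$. So $X$ has no isolated vertices.

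We claim that no vertex $y$ of $X$ has two distinct neighbours $x$ and $x'$. Indeed, let $t$ be any colouring. By Lemma~\ref{lem:basic}(ii), we have $xt\neq yt$ and $x't\neq yt$. By Proposition~\ref{prop:few}, $t$ takes at most two values on $S$, so $xt=x't$. This holds for every $t$, contradicting Lemma~\ref{lem:separate}(i).

Thus $X$ is a perfect matching. Let $\{x,y\}$ be one of its edges. Any line through $x$ contains a second point of $S$. That point is a neighbour of $x$, so it is $y$. Symmetrically, any line through $y$ contains $x$. This contradicts Lemma~\ref{lem:separate}(ii). Hence $|Z|\geq3$ for every singular map that $G$ does not synchronize.
\end{proof}

\begin{example}
In Example~\ref{ex:grid}, the lines are the three rows and the three columns. We have $Z=\Z_3\times\{0\}$ and $H=\Om\setminus Z$. The colourings $t:(x,y)\mapsto(x+y,0)$ and $t':(x,y)\mapsto(x-y,0)$ satisfy $ft=ft'$, and they differ exactly on $S=H$. Every line meets $S$ in $0$, $2$, or $3$ points, in agreement with Proposition~\ref{prop:closed}. The graph $X$ is a triangular prism. Its colourings use three values, which leaves enough room to separate its vertices.
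\end{example}

\section{Proofs of Theorems~\ref{thm:def} and~\ref{thm:diam}}\label{sec:proof-def}

Let $k$ be the deficiency of $f$, and fix $u\neq v$ with $uf=vf$. Let $\Lambda$ be the orbital graph containing the edge $\{u,v\}$. We denote its graph distance by $\dist$, and the number of points in a ball of radius $\rho$ by $\beta(\rho)$.

\subsection{Invariant relations}

For a symmetric $G$-invariant relation $R$ on $\Om$, put $R(x)=\{y\mid (x,y)\in R\}$. The number $|R(x)|$ does not depend on $x$, and we call it the \emph{size} of $R$. We say that $f$ \emph{preserves} $R$ if $R(x)f\subseteq R(xf)$ for all $x$.

\begin{definition}
A non-empty symmetric $G$-invariant relation is \emph{admissible} if its size is at most $2n/3$ and $f$ preserves either this relation or its complement in $\Om\times\Om$.
\end{definition}

Comparing the neighbourhoods of $u$ and $v$ is the basic technique of~\cite{AC,ABCRS,SV}. We combine it with an averaging argument in the style of Babai~\cite{Bab} and Coulhon--Saloff-Coste~\cite{CSC}.

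\begin{proposition}\label{prop:iso}
Let $R$ be an admissible relation of size $\sigma$, and let $\rho$ be the least integer with $\beta(\rho)\geq 3\sigma/2$. Then $1\leq\rho\leq\diam\Lambda$ and
\begin{equation}\label{eq:iso}
k\geq \frac{\sigma}{3\rho}.
\end{equation}
\end{proposition}

\begin{proof}
The bounds on $\rho$ hold because $1<3\sigma/2\leq n$. Suppose first that $f$ preserves $R$. Any set $Y\subseteq\Om$ satisfies $|Yf|\geq|Y|-k$, and $f$ maps $R(u)\cup R(v)$ into $R(uf)$. Hence $|R(u)\cup R(v)|\leq\sigma+k$, that is,
\[
|R(v)\setminus R(u)|=|R(u)\setminus R(v)|\leq k.
\]
Replacing $R$ by its complement exchanges these two sets, so the inequality holds for every admissible $R$. By $G$-invariance it holds along every edge of $\Lambda$. The triangle inequality then gives
\begin{equation}\label{eq:lip}
|R(y)\setminus R(u)|\leq k\dist(u,y)\qquad\text{for all $y\in\Om$.}
\end{equation}
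Since $R$ is symmetric, $\sum_{y\in\Om}|R(y)\cap R(u)|=\sigma^2$. Therefore some $y$ with $\dist(u,y)\leq\rho$ satisfies
\[
|R(y)\cap R(u)|\leq\sigma^2/\beta(\rho)\leq2\sigma/3.
\]
For this $y$, the left side of~\eqref{eq:lip} is at least $\sigma/3$.
\end{proof}

Next we construct large admissible relations.

\begin{lemma}\label{lem:balls}
Suppose that $f$ is an endomorphism of a $G$-invariant simple graph of valency $d$, where $2\leq d+1\leq 2n/3$. Then there is an admissible relation whose size exceeds both $\sqrt{2n/3}$ and $n/(3d)$.
\end{lemma}

\begin{proof}
The graph is connected. Let $B_j$ be the relation ``being at distance at most $j$'' in this graph, and let $b_j$ be its size. Each $B_j$ is symmetric, $G$-invariant, and preserved by $f$. Take the largest $j$ with $b_j\leq 2n/3$. Then $j\geq1$ and
\[
2n/3<b_{j+1}\leq (d+1)\,b_j\leq b_j^2.
\]
Since $d+1\leq 2d$, the relation $B_j$ has both required properties.
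\end{proof}

Following Cameron and Kazanidis~\cite{CK}, let $\Gr(M)$ be the graph in which $x$ and $y$ are adjacent if $xh\neq yh$ for all $h\in M$. It is $G$-invariant, and $f$ is one of its endomorphisms. It has edges, since $M$ maps lines bijectively to lines. Let $c$ be the size of the complementary relation, so that $\Gr(M)$ has valency $n-c$. A point is not adjacent to any point of a colour class containing it, nor to any of its neighbours in $\Lambda$. Thus
\begin{equation}\label{eq:c}
c\geq n/r\qquad\text{and}\qquad c\geq\beta(1).
\end{equation}

\begin{lemma}\label{lem:exists}
There is an admissible relation of size $\sigma\geq\min\big(c,\sqrt{2n/3}\big)$.
\end{lemma}

\begin{proof}
If $c\leq 2n/3$, take the complement of the adjacency relation of $\Gr(M)$. Otherwise the valency $d=n-c$ satisfies $d+1<n/3+1\leq 2n/3$, because $n\geq3$. Then Lemma~\ref{lem:balls} applies.
\end{proof}

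\begin{proof}[Proof of Theorem~\ref{thm:diam}]
We have $n=\beta(\delta)\leq\beta(1)^\delta$, so $c\geq n^{1/\delta}$ by~\eqref{eq:c}. As $\delta\geq2$, Lemma~\ref{lem:exists} gives an admissible relation of size at least $\sqrt{2/3}\,n^{1/\delta}$. By Proposition~\ref{prop:iso},
\[
k\geq\frac{\sqrt{2/3}\;n^{1/\delta}}{3\delta}>\frac{n^{1/\delta}}{4\delta}.\qedhere
\]
\end{proof}

\subsection{Non-affine groups}

To use~\eqref{eq:iso} in general, we need the balls of $\Lambda$ to grow quickly. This follows from the structure theorem of Tessera and Tointon. We quote only the conclusions that we need, in the case $\lambda=1/2$.

\begin{theorem}[{\cite[Corollary~2.4]{TT}}]\label{thm:TT}
For each $D\geq0$ there exist $q_0$ and $i_0$ with the following property. Let $G$ be a transitive group of automorphisms of a connected locally finite graph with growth function $\beta$. Suppose that $\beta(q)\leq q^D\beta(1)$ for some $q\geq q_0$. Then $G$ has a normal subgroup $N$ such that every $N$-orbit has diameter at most $\sqrt q$ and $G/N$ has a nilpotent normal subgroup of index at most $i_0$.
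\end{theorem}

\begin{proposition}\label{prop:nonaffine}
For each $0<\eps<1$ there exists $c'_\eps>0$ such that if $G$ is not affine, then $k\geq c'_\eps\sigma^{1-\eps}$ for the size $\sigma$ of any admissible relation.
\end{proposition}

\begin{proof}
Let $q_0\geq1$ and $i_0$ be given by Theorem~\ref{thm:TT} for $D=1/\eps$. Since $k\geq1$ and $\sigma\leq n$, we may assume that $n>i_0$. Let $\rho$ be as in Proposition~\ref{prop:iso}, and put $q=\rho-1$. Then $q<\diam\Lambda$ and $\beta(q)<3\sigma/2$.

Suppose that $q\geq q_0$ and $q\geq(3\sigma/2)^\eps$. Then $\beta(q)\leq q^{1/\eps}$, so Theorem~\ref{thm:TT} applies to $\Lambda$. The orbits of $N$ have diameter at most $\sqrt q<\diam\Lambda$, so $N$ is intransitive. An intransitive normal subgroup of a primitive group is trivial. Hence $G$ itself has a nilpotent normal subgroup of index at most $i_0$. This subgroup is non-trivial because $|G|\geq n>i_0$. Its centre is then a non-trivial abelian normal subgroup of $G$, a contradiction.

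Therefore $\rho\leq1+\max\big(q_0,(3\sigma/2)^\eps\big)$, and the result follows from~\eqref{eq:iso}.
\end{proof}

\subsection{Affine groups}

Orbital graphs of affine groups can grow slowly, so here we first enlarge the group. The idea of linearizing the action of $M$ goes back to~\cite{AS}.

\begin{lemma}\label{lem:scalars}
Suppose that $G$ is affine on $\Om=\F_p^m$. Let $G'$ be generated by $G$ and the maps $x\mapsto jx$ for $j\in\F_p^\times$. Then $G'$ does not synchronize $f$.
\end{lemma}

\begin{proof}
Let $W\subseteq\C^\Om$ be the span of the indicator functions of the colour classes of $M$, and let $W_0\subseteq W$ consist of the functions with sum zero. Since $r\geq2$, we have $W_0\neq0$. For a map $h$ and a function $w$, write $h^*w$ for the function $x\mapsto w(xh)$. By Lemma~\ref{lem:basic}, preimages of colour classes are colour classes of the same size. So $h^*$ preserves both $W$ and $W_0$ for all $h\in M$.

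In particular, $W$ is invariant under translations, so it is spanned by the additive characters that it contains. Let $\zeta=e^{2\pi i/p}$. Because $W$ is spanned by rational vectors, $W\cap\Q(\zeta)^\Om$ is stable under the Galois group of $\Q(\zeta)$. Thus if a character $\chi$ lies in $W$, so does $\chi^j$ for each $j\in\F_p^\times$. Since $\chi^j(x)=\chi(jx)$, the scalar maps preserve $W$. Being permutations, they also preserve $W_0$.

It follows that $h^*W_0\subseteq W_0$ for all $h\in\langle G',f\rangle$. If this monoid contained a constant map, then by transitivity it would contain the constant map $h_z$ with value $z$ for every $z\in\Om$. For $w\in W_0$, the constant function $h_z^*w$ would have sum zero, giving $w(z)=0$. This contradicts $W_0\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:def}]
Suppose first that $G$ is not affine. Part (i) follows from~\eqref{eq:c}, Lemma~\ref{lem:exists}, and Proposition~\ref{prop:nonaffine}. Part (ii) follows from Lemma~\ref{lem:balls} and Proposition~\ref{prop:nonaffine} if $d+1\leq2n/3$. Otherwise $n/d<3$, and (ii) holds because $k\geq1$.

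Now suppose that $G$ is affine on $\F_p^m$. Replacing $G$ by the group $G'$ of Lemma~\ref{lem:scalars} does not increase $r$, so it suffices to prove (i) when $G$ contains the scalars. Then $\Lambda$ is a Cayley graph of $\F_p^m$ whose connection set is closed under multiplication by non-zero scalars. This set spans $\F_p^m$ because $\Lambda$ is connected, so it contains all non-zero multiples of the vectors of some basis. Hence $\diam\Lambda\leq m$ and $\beta(q)\geq p^q\geq 2^q$ for $0\leq q\leq m$.

Take $\sigma$ from Lemma~\ref{lem:exists} and $\rho$ from Proposition~\ref{prop:iso}. We get $2^{\rho-1}\leq\beta(\rho-1)<3\sigma/2$, and so
\[
k\geq\frac{\sigma}{3\log_2(3\sigma)}.
\]
Together with $\sigma\geq\min\big(n/r,\sqrt{2n/3}\big)$, this proves (i).
\end{proof}

\begin{remark}
The exponent $1/2$ is the limit of what one can deduce from a preserved relation alone, if loops are allowed. Let $S_q\wr S_2$ act on $\{1,\dots,q\}^2$ with $q\geq3$, and let $R$ be the reflexive relation ``having a common coordinate''. The map that sends $(1,j)$ to $(2,j)$ for all $j$ and fixes the other points preserves $R$, and its deficiency is $q=\sqrt n$. The group does synchronize this map. Any further progress on Conjecture~\ref{conj:half} by this method must therefore use that $\Gr(M)$ has no loops.
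\end{remark}

\end{document}
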